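\documentclass[a4paper,10pt,oneside]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_q(\!(t)\!)}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{MainTheorem}{Main theorem}

\newenvironment{Remark}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Remark.}]}{\end{trivlist}}
\newenvironment{notation}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Notations.}]}{\end{trivlist}}

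\title{Local fields of positive characteristic, Galois formulas and quantifier elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a henselian defectless nontrivially valued field of characteristic $p$, for instance $\Fqt$. We prove that if $K$ is imperfect, then its field quantifiers cannot be eliminated using $\lambda$-functions, Galois formulas and arbitrary structure on the leading term sorts. The obstruction is the existence of a rational point on a one-parameter family of plane curves. In $\Fqt$, the vanishing of the Artin--Schreier symbol is another obstruction.
\end{abstract}

\section{Introduction}

Much of what is known about definable sets in henselian fields comes from quantifier elimination. For $\Qp$, A. Macintyre \cite{Macintyre} showed that it is enough to add predicates for the $n$th powers. In characteristic zero, J. Pas \cite{Pas} and \c{S}. Basarab \cite{Basarab} eliminated field quantifiers using angular components or leading terms. In characteristic $p$, F.-V. Kuhlmann \cite{Kuhlmann1} did the same for algebraically maximal Kaplansky fields.

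Two more ingredients are used beyond this class. For imperfect fields, one adds the $\lambda$-functions, which give coordinates over the subfield of $p$th powers, as in J. Hong's theorem on separably closed valued fields \cite{Hong}. In the presence of wild extensions, one allows \emph{Galois formulas}, that is, quantification over the roots of a polynomial in one variable. S. Anscombe and B. Boissonneau \cite{AB} recently obtained elimination results of this kind for tame and separably tame fields with finite residue field.

None of these results applies to $\Fqt$. The existential theory of this field is studied in \cite{DS,AF1,ADF,AF2}, but no description of its definable sets is known. It is therefore natural to ask whether the above ingredients, taken all together, eliminate its quantifiers. We show that they do not.

Call a formula \emph{algebraic} if each of its field quantifiers ranges over the roots of a monic polynomial. It may contain parameters, $\lambda$-functions, leading terms of all orders, any additional structure on the leading term sorts, and any quantifiers over these sorts. The precise definition is given in section \ref{failure}.

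\begin{MainTheorem}
Let $(K,v)$ be a henselian nontrivially valued field of characteristic $p$ in which $K^p$ is closed. Let $\tau\in K^\times$ be either an element whose value is not in $p\cdot vK$, or a unit whose residue is not a $p$th power. Then the set defined by
$$\theta(z)\ \equiv\ \exists x\,\exists y\ \ z=y^p-y+\tau x^{p^2}$$
is not defined by any algebraic formula.
\end{MainTheorem}

Every imperfect henselian defectless nontrivially valued field satisfies the hypotheses for a suitable $\tau$ (lemma \ref{defectless}). This covers $k(\!(t)\!)$ for every field $k$ of characteristic $p$, and all imperfect Hahn fields with nontrivial value group. The perfect henselian defectless fields of characteristic $p$ are exactly the tame ones \cite{Kuhlmann3}. So, among nontrivially valued henselian defectless fields of characteristic $p$, an elimination of this kind can only hold for tame fields.

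The closest earlier work is that of Kuhlmann \cite{Kuhlmann2}. He used the equation
\begin{equation}\label{Kuhlmann equation}
z=y_0^p-y_0+ty_1^p+\cdots+t^{p-1}y_{p-1}^p
\end{equation}
to show that the obvious axioms for $\Fqt$ are incomplete, and the idea of testing the theory on such additive equations is his. He constructs a field which is not elementarily equivalent to $\Fqt$. For our question, the construction has to take place inside an elementary extension of the given field, and it has to control all the algebraic elements there. Our result is only a negative one: it does not settle whether $\Fqt$ is model complete or decidable.

The proof goes as follows. In section \ref{subgroup}, we check that $\theta$ defines a proper subgroup of $K$, and we pick $\kappa$ outside it. In section \ref{translation}, we find an infinitely large element $s$ which satisfies $\theta$ and over which every algebraic element of the ambient field is tamely ramified at infinity. The translation $s\mapsto s+\kappa$ then extends to the relative algebraic closure of $K(s)$ and moves no leading term. This field is not closed under the $\lambda$-functions. In section \ref{failure}, we remedy this by replacing $s$ by $s^{p^n}$ with $n$ nonstandard. This does not change the truth value of $\theta$, since $z^{p^n}-z$ is always of the form $y^p-y$.

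\begin{notation}
All fields have characteristic $p>0$, and $\wp(y)=y^p-y$. Valuations are written additively. For a valuation $v$ on $K$, we denote the value group by $vK$, the residue field by $Kv$ and the maximal ideal by $\mathfrak{M}_v$. We refer to \cite{EP} for the basic facts on coarsenings and henselizations.
\end{notation}

\section{A subgroup defined by a family of curves}\label{subgroup}

We first check that the main theorem applies to defectless fields.

\begin{lemma}\label{defectless}
Let $(K,v)$ be an imperfect henselian defectless nontrivially valued field. Then $K^p$ is closed in $K$, and either $vK$ is not $p$-divisible or $Kv$ is imperfect.
\end{lemma}

\begin{proof}
Let $c\in K\setminus K^p$ and $\alpha=c^{1/p}$. As $K$ is defectless, either the ramification index or the residue degree of $K(\alpha)/K$ is $p$. Since the extension is purely inseparable, this gives the second assertion.

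In the first case, choose $\eta\in K(\alpha)^\times$ with value outside $vK$. In the second case, choose a unit $\eta$ with residue outside $Kv$. Then $1,\eta,\dots,\eta^{p-1}$ is a basis of $K(\alpha)$ over $K$, and
$$v\Big(\sum_{i<p}x_i\eta^i\Big)=\min_{i<p}v(x_i\eta^i)\qquad\mbox{for all }x_i\in K.$$
Write $\alpha=\sum_i x_i\eta^i$. For all $x\in K$ we get $v(\alpha-x)\leq v(\alpha-x_0)$. Hence $v(c-x^p)\leq v(c-x_0^p)<\infty$, so $c$ is not in the closure of $K^p$.
\end{proof}

From now on, $(K,v)$ and $\tau$ are as in the main theorem. The choice of $\tau$ gives
\begin{equation}\label{no cancellation}
v(y^p+\tau x^p)=\min\{v(y^p),v(\tau x^p)\}\qquad\mbox{for all }x,y\in K.
\end{equation}
In any field $F$ containing $K$, the formula $\theta$ defines the additive subgroup
$$\theta(F)=\wp(F)+\tau F^{p^2}.$$
Also, for all $z\in F$ and $n\geq1$,
\begin{equation}\label{telescope}
z^{p^n}-z=\wp\big(z+z^p+\cdots+z^{p^{n-1}}\big).
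\end{equation}

\begin{lemma}\label{proper}
$\theta(K)\neq K$.
\end{lemma}

\begin{proof}
As $v$ is nontrivial, there is $d\in K$ such that $\kappa=\tau^{p+1}d^{p^2}$ has negative value. Assume that $\kappa=y^p-y+\tau x^{p^2}$ with $x,y\in K$. Then
$$y=y^p+\tau r^p,\qquad\mbox{where }r=x^p-\tau d^p.$$
By (\ref{no cancellation}), $v(r)\leq v(\tau d^p)$, and so $v(\tau r^p)\leq v(\kappa)<0$. By (\ref{no cancellation}) again,
$$v(y)=\min\{p\,v(y),v(\tau r^p)\}.$$
Hence $v(y)<0$ and $v(y)\leq p\,v(y)$, which is impossible.
\end{proof}

\section{Translation at infinity}\label{translation}

In this section and in the next one, $K$ may carry any structure in addition to its valuation. Elementary extensions are taken in the full language.

We start with two elementary extensions $K\preceq K_1\preceq K_2$. For $c\in K$, put $\rho_c=\tau^p+\tau c^{p^2}$. The elements $1,\tau$ are linearly independent over $K^p$. So $\rho_c\neq0$, and an equality $\rho_c=z^p\rho_{c'}$ forces first $z=1$ and then $c=c'$. Thus, for each $b\in K^\times$, at most one $c$ satisfies $\rho_c\in bK^p$. As $K$ is infinite, compactness gives $K_1\succeq K$ and $c\in K_1$ such that
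\begin{equation}\label{generic}
\rho:=\tau^p+\tau c^{p^2}\notin bK_1^p\qquad\mbox{for all }b\in K^\times.
\end{equation}

Next, choose $K_2\succeq K_1$ and $w\in K_2$ with $v(w)<\gamma$ for all $\gamma\in vK_1$. Put
$$s=\rho\,w^{p^3}=\big(\tau w^{p^2}\big)^p+\tau\big(cw^p\big)^{p^2}.$$
Both summands are in $\theta(K_2)$, the first one by (\ref{telescope}). Therefore
\begin{equation}\label{s in theta}
s\in\theta(K_2).
\end{equation}

Let $u$ be the coarsening of $v$ on $K_2$ whose valuation ring is
$$\{x\in K_2\mid v(x)\geq\gamma\mbox{ for some }\gamma\in vK_1\}.$$
It is henselian, being a coarsening of a henselian valuation. It is trivial on $K_1$, so we can view $K_1$ as a subfield of the residue field $K_2u$. An element lies in $\mathfrak{M}_u$ iff its $v$-value exceeds all of $vK_1$.

\begin{lemma}\label{residue field}
$K_1$ and $K$ are relatively algebraically closed in $K_2u$.
\end{lemma}

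\begin{proof}
Since $K\preceq K_1$, it is enough to treat $K_1$. Let $f\in K_1[X]$ be irreducible and separable, with a root in $K_2u$. By Hensel's lemma, $f$ has a root in $K_2$, hence in $K_1$. So $f$ is linear.

Now let $d\in K_1\setminus K_1^p$. The closedness of the set of $p$th powers is a first-order property, so it holds in $K_1$. Thus there is $\gamma\in vK_1$ with $v(d-x^p)\leq\gamma$ for all $x\in K_1$, and therefore for all $x\in K_2$. Hence $d$ is not a $p$th power in $K_2u$.

Finally, let $\alpha\in K_2u$ be algebraic over $K_1$. Some $\alpha^{p^m}$ is separable over $K_1$, so it lies in $K_1$ by the first paragraph. Applying the second paragraph $m$ times, we get $\alpha\in K_1$.
\end{proof}

As $u(s)<0$, the element $s$ is transcendental over $K$, and $u$ restricts on $K(s)$ to the valuation at infinity. Let $L$ be the relative algebraic closure of $K(s)$ in $K_2$. It is henselian for $u$. For a subfield $E$ of $L$, we denote by $E^h$ its henselization for $u$ inside $L$.

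\begin{lemma}\label{tame}
Let $E\subseteq L$ be a finite extension of $K(s)$. Then $Eu=K$, the ramification index of $u$ in $E/K(s)$ is prime to $p$, and $E/K(s)$ is separable.
\end{lemma}

\begin{proof}
The value group $uE$ is isomorphic to $\Z$, and $Eu$ is finite over $K$. So $Eu=K$ by lemma \ref{residue field}. Let $\pi$ be a uniformizer of $E$ and let $e$ be the ramification index. Then $s\pi^e$ is a $u$-unit, with residue $b\in K^\times$.

Assume that $p$ divides $e$. Then $s\pi^e=\rho z^p$, where $z=w^{p^2}\pi^{e/p}$. As $\rho$ is a $u$-unit, so is $z$. Taking residues, we see that $\rho/b$ is a $p$th power in $K_2u$. By lemma \ref{residue field}, it is a $p$th power in $K_1$. This contradicts (\ref{generic}).

The completion of $E$ is $K(\!(\pi)\!)$, which is separable over $K$. So $E/K$ is a separable function field of one variable. In $K(\!(\pi)\!)$, the element $s$ has order $-e$, so $ds/d\pi\neq0$. Hence $s\notin KE^p$, and $s$ is a separating transcendence basis of $E/K$.
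\end{proof}

\begin{prop}\label{automorphism}
For every $\kappa\in K$, there is a $K$-automorphism $\sigma$ of $L$ such that
\begin{equation}\label{close}
\sigma(s)=s+\kappa\quad\mbox{and}\quad\sigma(x)/x\in1+\mathfrak{M}_u\ \mbox{ for all }x\neq0.
\end{equation}
\end{prop}

\begin{proof}
For $e$ prime to $p$, Hensel's lemma shows that each element of $L\cap(1+\mathfrak{M}_u)$ has exactly one $e$th root in $L\cap(1+\mathfrak{M}_u)$. Call $\varpi\in L$ a \emph{radical} if $\varpi^e=b/s$ for some $b\in K^\times$ and some $e\geq1$ prime to $p$.

\begin{claim}
The fields $K(\varpi)^h$, for $\varpi$ a radical, form a directed family with union $L$.
\end{claim}

Let $E,\pi,e,b$ be as in the proof of lemma \ref{tame}. Let $\varepsilon\in E^h$ be the $e$th root of $b/(s\pi^e)$ lying in $1+\mathfrak{M}_u$. Then $\varpi=\pi\varepsilon$ is a radical, and it is a uniformizer of $E(\varpi)\subseteq E^h$. By lemma \ref{tame}, $E(\varpi)/K(\varpi)$ is separable. Its ramification index and residue degree are $1$. A finite separable extension of a discretely valued field has no defect, so $E\subseteq K(\varpi)^h$.

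Thus every finite subset of $L$ lies in some $K(\varpi)^h$. If a radical $\varpi'$ lies in $K(\varpi)^h$, then $K(\varpi')^h\subseteq K(\varpi)^h$. This proves the claim.

\begin{claim}
For each radical $\varpi$, exactly one $K$-embedding $\sigma:K(\varpi)^h\to L$ satisfies (\ref{close}).
\end{claim}

Write $\varpi^e=b/s$, and let $\eta\in1+\mathfrak{M}_u$ be the $e$th root of $(1+\kappa/s)^{-1}$. An embedding which satisfies (\ref{close}) preserves $u$ and must send $\varpi$ to $\varpi\eta$. It is therefore unique, by the universal property of the henselization.

Conversely, $u(\varpi\eta)=u(\varpi)>0$. So $\varpi\mapsto\varpi\eta$ defines a $K$-embedding of $K(\varpi)$ into $L$ which preserves $u$. It extends to an embedding of valued fields $\sigma:K(\varpi)^h\to L$, and
$$\sigma(s)=b/(\varpi\eta)^e=s+\kappa.$$
Every nonzero element of $K(\varpi)^h$ has the form $d\varpi^j(1+x)$ with $d\in K^\times$, $j\in\Z$ and $x\in\mathfrak{M}_u$. The second condition of (\ref{close}) follows. This proves the claim.

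By uniqueness, these embeddings are compatible. They define a $K$-embedding $\sigma_\kappa:L\to L$ which satisfies (\ref{close}). The map $\sigma_\kappa\circ\sigma_{-\kappa}$ satisfies (\ref{close}) with $0$ in place of $\kappa$, so it is the identity. Hence $\sigma_\kappa$ is onto.
\end{proof}

\section{Failure of quantifier elimination}\label{failure}

For $j\in\N$, let $L_j=K\cdot L^{p^j}$. These fields form a decreasing chain, and each of them is stable under every $K$-automorphism of $L$. The next lemma says that taking a root of a polynomial of bounded degree, or applying a $\lambda$-function, costs only a bounded number of steps in this chain.

\begin{lemma}\label{chain}
Let $i,j\in\N$.
\begin{enumerate}[(a)]
\item If $\alpha\in K_2$ is algebraic of degree at most $p^i$ over $L_{j+i}$, then $\alpha\in L_j$.
\item $L_{j+1}$ and $K_2^p$ are linearly disjoint over $L_j^p$.
\end{enumerate}
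\end{lemma}

\begin{proof}
(a) Put $n=j+i$. By lemma \ref{tame}, $L$ is separable algebraic over $K(s)$. Hence $L=L^{p^r}K(s)$ for all $r$, and so $L_m=L_n(s^{p^m})$ for all $m\leq n$. Moreover, $L_m$ is separable over $K(s^{p^m})$, so $[L:L_m]=p^m$.

The element $\alpha$ lies in $L$. Let $M=L_n(\alpha)$. The minimal polynomial of $s$ over $M$ is $X^{p^m}-s^{p^m}$ for some $m\leq n$. Then $M\supseteq L_m$ and $[L:M]=p^m$, so $M=L_m$. As $[L_m:L_n]=p^{n-m}\leq p^i$, we have $m\geq j$. Thus $\alpha\in L_j$.

(b) Since $K\preceq K_2$, the fields $K$ and $K_2^p$ are linearly disjoint over $K^p$. We have $K^p\subseteq L_j^p\subseteq K_2^p$. So $K\cdot L_j^p=L_{j+1}$ and $K_2^p$ are linearly disjoint over $L_j^p$.
\end{proof}

\begin{theorem}\label{pair}
Let $\kappa\in K$. There are an elementary extension $K^*$ of $K$, a field $N$ with $K\subseteq N\subseteq K^*$, a $K$-automorphism $\sigma$ of $N$ and an element $a\in N$ such that:
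\begin{enumerate}[(i)]
\item $N$ is relatively algebraically closed in $K^*$, and $K^*/N$ is separable;
\item $v(\sigma(x)/x-1)>\gamma$ for all $x\in N^\times$ and all $\gamma\in vK$;
\item $a\in\theta(K^*)$ and $\sigma(a)-a-\kappa\in\wp(K^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\U$ be a nonprincipal ultrafilter on $\N$. Let $K^*=K_2^{\U}$ be the ultrapower and put
$$N=\bigcap_{j\in\N}L_j^{\U}.$$
Let $a$ be the class of the sequence $(s^{p^n})_n$. It lies in $N$, since $s^{p^n}\in L_j$ for $n\geq j$. The automorphism given by proposition \ref{automorphism} induces an automorphism of each $L_j^{\U}$, hence an automorphism $\sigma$ of $N$.

(i) Let $\alpha\in K^*$ be a root of a monic polynomial of degree at most $p^i$ over $N$. For each $j$, the coefficients of this polynomial lie in $L_{j+i}^{\U}$. By lemma \ref{chain}(a) and \L{}o\'s's theorem, $\alpha\in L_j^{\U}$. So $\alpha\in N$.

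Now let $x_0,\dots,x_r\in N$ be a minimal linearly dependent family over $(K^*)^p$. Then $x_0=\sum_{i=1}^r z_i^px_i$ for unique $z_1,\dots,z_r\in K^*$. For each $j$, the $x_i$ lie in $L_{j+1}^{\U}$. By lemma \ref{chain}(b) and \L{}o\'s's theorem, they are linearly dependent over $(L_j^{\U})^p$. By uniqueness, the $z_i$ lie in $L_j^{\U}$. So they lie in $N$. This shows that $N$ and $(K^*)^p$ are linearly disjoint over $N^p$, i.e. that $K^*/N$ is separable.

(ii) This follows from (\ref{close}) and \L{}o\'s's theorem.

(iii) By (\ref{s in theta}) and (\ref{telescope}), $s^{p^n}\in\theta(K_2)$ for all $n$. By (\ref{telescope}) again,
$$(s+\kappa)^{p^n}-s^{p^n}-\kappa=\kappa^{p^n}-\kappa\in\wp(K_2).$$
We conclude by \L{}o\'s's theorem.
\end{proof}

We now describe the language. On the field sort, it contains the ring operations, the inverse (with $0^{-1}=0$), a constant for each element of $K$, and the functions $\lambda_{r,i}$ for $1\leq i\leq r$. If $y_1,\dots,y_r$ are linearly independent over the $p$th powers and $x=\sum_i z_i^py_i$, then $\lambda_{r,i}(x,y_1,\dots,y_r)=z_i$. In all other cases the value is $0$.

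For each $\gamma\in vK$ with $\gamma\geq0$, there is a leading term sort
$$\RV_\gamma=\big(K^\times/\{x\mid v(x-1)>\gamma\}\big)\cup\{0\},$$
together with the projection $\rv_\gamma:K\to\RV_\gamma$. We allow arbitrary relations between the leading term sorts. In this way one can express any condition on values, residues and angular components. There is no function from these sorts to the field sort.

\begin{definition}
The \emph{algebraic formulas} form the smallest class which contains the atomic formulas and is closed under boolean combinations, under quantification over the leading term sorts, and under passing from $\varphi$ to
$$\exists y\ \big(y^n+t_{n-1}y^{n-1}+\cdots+t_0=0\ \wedge\ \varphi\big),$$
where $y$ is a field variable, $n\geq1$, and $t_0,\dots,t_{n-1}$ are field terms in which $y$ does not occur.
\end{definition}

Note that the quantifiers may be nested, and that $\varphi$ may apply the $\lambda$-functions to $y$.

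\begin{lemma}\label{preservation}
Let $K^*,N,\sigma$ be as in theorem \ref{pair}. Let $\varphi$ be an algebraic formula, $\overline{x}$ a tuple from $N$ and $\overline{\xi}$ a tuple from the leading term sorts of $K^*$. Then
$$K^*\models\varphi(\overline{x},\overline{\xi})\quad\mbox{iff}\quad K^*\models\varphi(\sigma(\overline{x}),\overline{\xi}).$$
\end{lemma}

\begin{proof}
As $K^*/N$ is separable, the $\lambda$-functions of $K^*$ restrict to those of $N$. So $N$ is closed under all field terms, and $\sigma$ commutes with them. By (ii), $\rv_\gamma(\sigma(x))=\rv_\gamma(x)$ for all $x\in N$ and all $\gamma\geq0$ in $vK$. This proves the lemma for atomic formulas.

We continue by induction on $\varphi$. Boolean combinations and quantifiers over the leading term sorts are immediate. Let $f$ be a monic polynomial over $N$. By (i), the roots in $K^*$ of $f$ and of $\sigma(f)$ lie in $N$. So $\sigma$ maps the first set of roots onto the second one. This deals with the field quantifiers.
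\end{proof}

\begin{theorem}\label{subgroups}
Let $H$ be an additive subgroup of $K$ which contains $\wp(K)+\tau K^{p^2}$. If $H$ is defined by an algebraic formula, then $H=K$.
\end{theorem}

\begin{proof}
Let $\varphi$ be an algebraic formula defining $H$. Let $\kappa\in K$, and apply theorem \ref{pair}. Since $K\preceq K^*$, the formula $\varphi$ defines a subgroup $H^*$ of $K^*$ which contains $\theta(K^*)$. By (iii), both $a$ and $\sigma(a)-a-\kappa$ lie in $H^*$. By lemma \ref{preservation}, $\sigma(a)\in H^*$. Hence $\kappa\in H^*\cap K=H$.
\end{proof}

The main theorem follows from theorem \ref{subgroups} and lemma \ref{proper}. For local fields, we also get an obstruction of finite index.

\begin{cor}\label{symbol}
In $\Fqt$, the set of $z$ for which the Artin--Schreier symbol $[z,t)$ vanishes is existentially definable, but it is not defined by any algebraic formula.
\end{cor}

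\begin{proof}
Let $K=\Fqt$. By Schmid's formula \cite[XIV, \S5]{Serre}, $[z,t)=\Tr_{\Fq/\mathbb{F}_p}(z_0)$, where $z_0$ is the constant coefficient of $z$. So the set in question is a subgroup $H$ of index $p$.

Let $H'=\wp(K)+tK^p+\cdots+t^{p-1}K^p$ be the set of $z$ for which (\ref{Kuhlmann equation}) is solvable. Looking at constant coefficients, we see that $H'\subseteq H$. Conversely, $H'$ contains every monomial whose exponent is prime to $p$. By (\ref{telescope}), it contains every monomial with nonzero exponent. It also contains $t\Fq[[t]]$, by Hensel's lemma, and $\wp(\Fq)$, which is the kernel of the trace. So $H=H'$ is existentially definable.

As $H\supseteq\wp(K)+tK^{p^2}$, theorem \ref{subgroups} applies with $\tau=t$.
\end{proof}

The same construction shows that amalgamation fails over relatively algebraically closed subfields which are closed under the $\lambda$-functions.

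\begin{cor}\label{amalgamation}
Let $\kappa\in K\setminus\theta(K)$, and let $K^*,N,\sigma,a$ be as in theorem \ref{pair}.
\begin{enumerate}[(a)]
\item The curve $y^p-y+\tau x^{p^2}=a$ has a point in $K^*$ and no point in $N$.
\item If $f,g:K^*\to F$ are $K$-embeddings of fields with $f|_N=g\circ\sigma$, then $K$ is not existentially closed in $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The curve has a point in $K^*$ by (iii). If $a\in\theta(N)$, then $\sigma(a)\in\theta(N)$, since $\sigma$ fixes $\tau$. By (iii), $\kappa\in\theta(K^*)$, so $\kappa\in\theta(K)$. This is a contradiction.

(b) The group $\theta(F)$ contains $g(a)$ and $f(a)=g(\sigma(a))$. It also contains $g(\sigma(a)-a-\kappa)$. So $\theta(\kappa)$ holds in $F$ and fails in $K$.
\end{proof}

\begin{Remark}
\begin{itemize}
\item Let $Z\to\mathbb{A}^m$ be a quasi-finite morphism of $K$-varieties. By (i), a $K^*$-point of $Z$ above a point of $N^m$ is an $N$-point. So lemma \ref{preservation}, and with it the main theorem, remains true if we add a predicate for the image of $Z(K)$ under every such morphism.
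\item The defectlessness in lemma \ref{defectless} cannot simply be dropped. In a separably closed nontrivially valued field the $p$th powers are dense, and the $\lambda$-functions do give quantifier elimination \cite{Hong}.
\item The formulas used above are existential, so they are no obstruction to model completeness. We do not know whether $\Fqt$ eliminates its field quantifiers once one also adds predicates for the existence of points on torsors under unipotent groups.
\end{itemize}
\end{Remark}

\end{document}
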